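\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,fullpage}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\new}{\operatorname{new}}
\newcommand{\G}{\mathcal G}
\newcommand{\e}[2]{\mbox{$\mathbf{#1}\colon #2$;}\hskip .9em plus .6em}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\begin{document}

\title[Sign patterns without newforms]{Atkin--Lehner sign patterns without newforms,\\ in every weight and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all weights, levels and Atkin--Lehner sign patterns for which there is no newform on $\Gamma_0(N)$, completing the classification made by Padurariu, Park and Voight in weight $2$ and squarefree level. Apart from the classical obstruction at $4$, every pattern occurs once the level exceeds $4290$ or the even weight exceeds $26$. We deduce that exactly five full Atkin--Lehner quotients of modular and Shimura curves of nonsquarefree level and positive genus gain a prime of good reduction.
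\end{abstract}

\maketitle

\section{Introduction}

The Atkin--Lehner involutions cut a space of newforms into eigenspaces, and in small weight and level some of these are zero. Such accidents are responsible for quotients of modular curves having genus zero, isogenous Jacobians, or good reduction at a prime dividing the level. This paper lists all of them.

Let $k\geq2$ be even and $N\geq 1$. A \emph{sign pattern} $\varepsilon$ for $N$ assigns a sign $\varepsilon_p$ to each prime $p\mid N$. Put
\[
S_k^{\new,\varepsilon}(N)=\{f\in S_k^{\new}(\Gamma_0(N)) : w_{p^r}f=\varepsilon_pf\text{ whenever }p^r\parallel N\}.
\]
Following \cite{PPV}, we say that $(N,\varepsilon)$ is \emph{lacking} in weight $k$ if this space is zero. This always happens if $4\parallel N$ and $\varepsilon_2=+1$ \cite[Theorem 7]{AL}. All other patterns are called \emph{admissible}.

Martin \cite{Mar18} gave dimension formulas in squarefree level and treated prime level. Ross, van Lidth, Wolf and Xue \cite{RLWX} found the asymptotic dimension in general, which shows that only finitely many admissible triples $(k,N,\varepsilon)$ are lacking. Their error term was made explicit in \cite{KMRX}. Ross \cite{Ros} classified the cases in which the whole newspace is zero. Padurariu, Park and Voight \cite[Theorem 1.1]{PPV} computed the lacking pairs for $k=2$ and $N$ squarefree and composite; their largest level is $4290$. They proposed nonsquarefree level and higher weight as further problems, and the former is raised again in \cite[Section 6]{APS}.

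Our first result settles both problems.

\begin{theorem}\label{thm:newforms}
Let $k\geq 2$ be even, let $N>1$, and let $\varepsilon$ be an admissible sign pattern for $N$.
\begin{enumerate}
\item[(a)] If $k=2$ and $N$ is not squarefree, then $S_k^{\new,\varepsilon}(N)=\{0\}$ exactly for the $298$ pairs in Table~\textup{\ref{tab:two}}. The largest level is $2640$.
\item[(b)] If $k\geq4$, then $S_k^{\new,\varepsilon}(N)=\{0\}$ exactly for the $177$ triples in Tables~\textup{\ref{tab:four}} and~\textup{\ref{tab:high}}. The largest level is $390$ and the largest weight is $26$.
\end{enumerate}
Hence every admissible pattern occurs if $N>4290$ or $k>26$, and both bounds are sharp.
\end{theorem}

The cases covered neither by this theorem nor by the tables of \cite{PPV} are classical. Level $1$ is lacking for $k\leq10$ and $k=14$. In weight $2$ and prime level $p$, the sign $-1$ is lacking for $p=2,3,5,7,13$, and the sign $+1$ for $p\leq31$ and $p=41,47,59,71$ \cite{Ogg75}.

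We prove Theorem~\ref{thm:newforms} in Section~\ref{sec:dim}. The class number estimates used in \cite{PPV} leave levels up to about $5\cdot10^{13}$ to be examined. We use no such estimates. Instead, we bound the class number terms in the trace formula by noting that dimensions in weights $2$ and $4$ are nonnegative, and by comparing these terms with the elliptic points of a Shimura curve. The second comparison forces the curve to have genus at most one, and then the squarefree list of \cite{PPV} applies.

Our second result removes the squarefree hypothesis from the classification of gained primes in \cite[Theorem 1.2]{PPV}. Let $X_0^*(D;N)$ be the full Atkin--Lehner quotient of the Shimura curve of discriminant $D$ and Eichler level $N$ prime to $D$, where $D=1$ gives the modular curve.

\begin{theorem}\label{thm:gained}
Suppose that $N$ is not squarefree, that $X_0^*(D;N)$ has positive genus, and that $p\mid DN$ is prime. The following are equivalent:
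\begin{enumerate}
\item[(i)] $X_0^*(D;N)$ has good reduction at $p$;
\item[(ii)] its Jacobian has good reduction at $p$;
\item[(iii)] $(D,N,p)$ is one of $(1,120,3)$, $(1,126,2)$, $(1,150,2)$, $(1,156,3)$, $(33,20,5)$.
\end{enumerate}
These five curves have genus one, with Jacobians of conductor $20$, $21$, $15$, $26$, $66$, respectively.
\end{theorem}

This is deduced from Theorem~\ref{thm:newforms} in Section~\ref{sec:gained}. We do not consider nontrivial character or Hilbert modular forms.

The machine-computed tables of \cite{PPV} are an input to our proofs. The remaining finite calculations were done by hand. They consist of evaluating an exact formula on explicit short lists of levels, and we give the formula, the lists and the data needed to repeat them.

\section{Dimensions of newforms}\label{sec:dim}

We write an admissible pair $(N,\varepsilon)$ as a formal product $\tau$ of local \emph{symbols} $(p^r)^{\varepsilon_p}$, such as $4^-3^+5^-$, and we put $\dim_k\tau=\dim S_k^{\new,\varepsilon}(N)$. The symbol at a prime not dividing $N$ is $1$. For squarefree $D$, we write $D^-$ for the pair with all signs $-1$. Throughout, $d$ is a squarefree positive integer, $\Delta_d$ is the discriminant of $\Q(\sqrt{-d})$, and $h'(\Delta_d)$ is its class number divided by half the number of units. We write $\delta[\,\cdot\,]$ for an indicator.

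\subsection*{Dimension formula}

Table~\ref{tab:local} attaches numbers $m_p$, $c_p(d)$ and $u_p$ to each symbol $(p^r)^\varepsilon$. For odd $p$, the three values of $c_p(d)$ correspond to $\bigl(\frac{-d}p\bigr)=1,-1,0$. For $p=2$, the four values correspond to
\begin{equation}\label{eq:classes}
d\equiv1\ (\mathrm{mod}\ 4),\qquad d\equiv3\ (\mathrm{mod}\ 8),\qquad d\equiv7\ (\mathrm{mod}\ 8),\qquad d\text{ even}.
\end{equation}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
$\begin{array}{c|c|c|c}
\text{symbol}&m_p&c_p(d)&u_p\\ \hline\hline
1&1&(1,1,0)&1\\
p^\varepsilon&\frac12(p-1)&(0,-1,\frac\varepsilon2)&0\\
(p^2)^+&\frac12(p+1)(p-2)&\frac12(p-3,\,p+1,\,0)&\frac12(p-3)\\
(p^2)^-&\frac12p(p-1)&\frac12(1-p,\,1-p,\,0)&\frac12(p-1)\\
(p^{2s+1})^\varepsilon,\ s\geq1&\frac12p^{r-3}(p-1)^2(p+1)&(0,0,\frac\varepsilon2\varphi(p^s))&0\\
(p^{2s})^\varepsilon,\ s\geq2&\frac12p^{r-3}(p-1)^2(p+1)&\frac\varepsilon2\varphi(p^{s-1})\,(p-1,\,p+1,\,0)&\frac12p^{s-2}(p-1)^2\\ \hline\hline
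1&1&(1,4,2,0)&1\\
2^\varepsilon&\frac12&(-\frac12,-1,0,\frac\varepsilon2)&0\\
4^-&1&(-1,-2,0,0)&0\\
8^\varepsilon&\frac32&(\frac12,-3,0,\frac\varepsilon2)&0\\
16^+&3&(1,6,0,0)&0\\
16^-&3&(-1,0,-2,0)&1\\
(2^{2s+1})^\varepsilon,\ s\geq2&3\cdot2^{r-4}&(0,0,0,2^{s-2}\varepsilon)&0\\
(2^{2s})^\varepsilon,\ s\geq3&3\cdot2^{r-4}&2^{s-2}\varepsilon\,(1,3,1,0)&2^{s-3}
\end{array}$
\medskip
\caption{Local factors at odd $p$ (above) and at $p=2$ (below).}\label{tab:local}
\end{table}

We also need factors $t_{j,p}$ for $j=3,4,6$. Let $\chi=\bigl(\frac{-3}p\bigr)$ if $j=3,6$, and $\chi=\bigl(\frac{-4}p\bigr)$ if $j=4$. Then $t_{j,p}=0$ for $r\geq4$, and its values for $r=0,1,2,3$ are
\[
\begin{cases}
1,\ -\frac12,\ -\frac{1+\varepsilon}2,\ \frac12,&\text{if }(j,p)=(3,3);\\[2pt]
0,\ \frac\varepsilon2,\ 0,\ -\frac\varepsilon2,&\text{if }(j,p)=(4,2)\text{ or }(6,3);\\[2pt]
1,\ \frac{\chi-1}2,\ -\frac{\chi+\varepsilon}2,\ 0,&\text{otherwise.}
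\end{cases}
\]
Taking products over all primes, define the following functions of $\tau$:
\begin{gather*}
m=\prod_p m_p,\quad A=\frac m{12},\quad E_d=\frac{h'(\Delta_d)}2\prod_pc_p(d),\quad E=\sum_{d\mid N}E_d,\quad U=\prod_pu_p,\quad T_j=\prod_pt_{j,p},\\
R_k=\tfrac13p_k(1)T_3+\tfrac12p_k(\sqrt2)T_4+\tfrac13p_k(\sqrt3)T_6,\qquad\text{where }p_k(2\cos\theta)=\frac{\sin(k-1)\theta}{\sin\theta}.
\end{gather*}
Put $V=\mu(N)$ if all signs are $-1$, and $V=0$ otherwise. We call $m\in\frac12\mathbb Z_{>0}$ the \emph{mass} of $\tau$.

\begin{prop}\label{prop:dim}
We have
\begin{equation}\label{eq:dim}
\dim_k\tau=(k-1)A+(-1)^{k/2}E-R_k-\tfrac12U+\delta[k=2]V.
\end{equation}
\end{prop}

This is a rearrangement of the Skoruppa--Zagier trace formula. Martin made the corresponding calculation for squarefree level, for $w_N$, and for a single $w_{p^r}$ in \cite{Mar18,Mar23,Mar25}.

\begin{proof}
Let $\alpha$ be multiplicative with $\sum_r\alpha(p^r)X^r=(1-X)(1-X^2)$. By \cite{SZ,Ass}, in the form stated in \cite[Proposition 2.1]{RLWX}, the trace of $w_Q$ on $S_k^{\new}(\Gamma_0(N))$ for $Q\parallel N$ is
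\[
\sum_{N'\mid N}\alpha(N/N')\,s_k\bigl(\gcd(Q,N'),N'/\gcd(Q,N')\bigr),
\]
where
\[
s_k(Q,M)=-\frac12\sum_{n\mid Q}\sum_tp_k\Bigl(\frac t{\sqrt n}\Bigr)H_M(t^2-4n)-\frac12\gcd(\beta(Q),2)\beta(M)+\delta[k=2,\,M=\square]\sigma_0(Q).
\]
Here $\beta(M)^2$ is the largest square dividing $M$, and $t$ runs over the multiples of $n$ with $t^2\leq4n$ and $\gcd((t/n)^2,Q/n)$ squarefree. If $\gcd(M,\Delta)=a^2b$ with $b$ squarefree, then
\[
H_M(\Delta)=\delta[a^2b^2\mid\Delta]\;a^2b\Bigl(\frac{\Delta/a^2b^2}{M/a^2b}\Bigr)H(|\Delta|/a^2b^2),
\]
where $H$ is the Hurwitz class number and $H(0)=-1/12$.

We sort the terms. Exactly two have $t^2=4n$, and they give $A$. Those with $t=\pm n$ and $n=1,2,3$ give $T_3,T_4,T_6$. Those with $t=0$ and $n/d$ a square give $E_d$. For these, $Q/n$ is squarefree, and we use
\[
\sum_{f\geq1}H(|\Delta_d|f^2)f^{-z}=h'(\Delta_d)\,\zeta(z)\zeta(z-1)/L\bigl(z,(\tfrac{\Delta_d}\cdot)\bigr).
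\]
The last two terms of $s_k$ give $U$ and $V$.

Each of these contributions is a constant times a product of local factors. The factor at $p$ is the coefficient of $X^r$ in a series $F$ if $p^r\parallel M$, and in a series $G$ if $p^r\parallel Q$. With $\chi$ as above for $T_j$, and $\chi=\bigl(\frac{\Delta_d}p\bigr)$ for $E_d$, the series are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
&F&(1-X)G\\ \hline
A&1/(1-pX)&1\\
T_j,\ (j,p)=(4,2),(6,3)&0&X\\
T_j,\ \text{otherwise}&1/(1-\chi X)&1\\
E_d,\ p\mid d&0&X/(1-pX^2)\\
E_d,\ p=2,\ d\equiv3\ (\mathrm{mod}\ 4)&3-\chi+2X+4X^2/(1-\chi X)&(3-\chi-2X^2)/(1-2X^2)\\
E_d,\ \text{otherwise}&1/(1-\chi X)&(1-\chi X^2)/(1-pX^2)\\
U&(1+X)/(1-pX^2)&1+\delta[p=2]X^2\\
V&1/(1-X^2)&1/(1-X)
\end{array}
\]
The dimension is the trace of $\prod_{p\mid N}\frac12(1+\varepsilon_pw_{p^r})$. Its local factor at $p\mid N$ is therefore the coefficient of $X^r$ in $\frac12(1-X)(1-X^2)(F+\varepsilon_pG)$, and at $p\nmid N$ it is $F(0)$. Expanding gives the stated values.
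\end{proof}

Let $\chi$ be a quadratic character of conductor prime to the level of $\tau$. Let $\tau\chi$ be the pair of the same level with signs $\varepsilon_p\chi(p^r)$. Passing from $\tau$ to $\tau\chi$ multiplies $E_d$, $T_4$, $T_6$ by $\chi(d)$, $\chi(2)$, $\chi(3)$, and it fixes $A$, $U$, $T_3$. Write $\chi_\Delta=\bigl(\frac\Delta\cdot\bigr)$.

\begin{lem}\label{lem:twist}
For $\tau$ of level prime to the symbol on the left, we have
\begin{align*}
\dim_k(9^-\tau)&=\sum_{\sigma\in\{1,3^+,3^-\}}\dim_k(\sigma\cdot\tau\chi_{-3}),&
\dim_k(16^+\tau)&=\sum_{\sigma\in\{8^+,8^-\}}\dim_k(\sigma\cdot\tau\chi_{-4}),\\
\dim_k(25^+\tau)&\geq\sum_{\sigma\in\{1,5^+,5^-\}}\dim_k(\sigma\cdot\tau\chi_5),&
\dim_k(16^-\tau)&=\sum_{\sigma\in\{1,2^+,2^-,4^-\}}\dim_k(\sigma\cdot\tau\chi_{-4}).
\end{align*}
\end{lem}

\begin{proof}
The equalities follow from \eqref{eq:dim} by adding local factors. For the inequality, twisting by $\chi_5$ takes the newforms counted on the right injectively to newforms counted on the left \cite[Theorem 6]{AL}.
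\end{proof}

\subsection*{Estimates}

We always have $|T_3|\leq1$ and $|T_4|\leq\frac12$, and if $T_6\neq0$ then $|T_3|=|T_6|=\frac12$. For even $k$ we have $|p_k(1)|\leq1$, $|p_k(\sqrt2)|=1$ and $|p_k(1)|+|p_k(\sqrt3)|=2$. If $V=1$, then all $T_j\geq0$. Hence
\begin{equation}\label{eq:small}
|R_k|\leq\tfrac7{12}\ \text{ always},\qquad |R_k|\leq R_2\ \text{ if }V=1.
\end{equation}

\begin{lem}\label{lem:pos}
For every $\tau$,
\begin{equation}\label{eq:pos}
-3A-\tfrac7{12}+\tfrac12U\leq E\leq A+1-\tfrac12U.
\end{equation}
If $\tau$ is lacking in weight $k\geq6$, and $k_0\in\{2,4\}$ is congruent to $k$ modulo $4$, then $(k-k_0)m\leq14$.
\end{lem}

\begin{proof}
By \eqref{eq:small} we have $V-R_2\leq1$. So \eqref{eq:pos} follows from $\dim_4\tau\geq0$ and $\dim_2\tau\geq0$. If $\dim_k\tau=0$, then $\dim_k\tau-\dim_{k_0}\tau\leq0$, which reads
\[
(k-k_0)A\leq R_k-R_{k_0}+\delta[k_0=2]V.
\]
The right side is at most $7/6$ by \eqref{eq:small}.
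\end{proof}

This leaves weights $2$ and $4$. Call a symbol other than $25^+$ \emph{deep} if its level is divisible by $27$, by $32$, or by $p^2$ for a prime $p\geq5$.

\begin{lem}\label{lem:deep}
Let $\sigma$ be deep, and suppose that $\sigma\tau'$ is lacking in weight $2$. Then $\sigma$ appears below and $m(\tau')\leq B$. A missing sign means either sign.
\[
\begin{array}{c|c|c|c|c|c|c|c}
\sigma&27&25^-&32&49^+&64&49^-,\,81&121^+,\,128\\ \hline
B&11/2&5&9/2&4&3&2&3/2
\end{array}
\]
\[
\begin{array}{c|c|c}
\sigma&121^-,\,125,\,169,\,256&243,\,289,\,343,\,361,\,529,\,625,\,729\\ \hline
B&1&1/2
\end{array}
\]
If $\sigma\tau'$ is lacking in weight $4$, then $m(\tau')\leq1$ and $\sigma$ has level $25$, $27$, $32$, $49$, $81$ or $121$.
\end{lem}

\begin{proof}
Let $\sigma$ have level $p^r$ and put $m'=m(\tau')$.

Suppose that $r=2s+1$. Then $U(\sigma\tau')=0$, and Table~\ref{tab:local} gives
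\[
E(\sigma\tau')=\pm\tfrac12\varphi(p^s)\bigl(E(p^+\tau')-E(p^-\tau')\bigr).
\]
By \eqref{eq:pos}, the difference in parentheses has absolute value at most $4A(p^+\tau')+\frac{19}{12}$. Also $R_k(\sigma\tau')=0$ unless $p^r=27$, in which case $|R_k|\leq\frac13$. So if $\sigma\tau'$ is lacking, then
\begin{equation}\label{eq:odd}
(k-1)m(\sigma)m'\leq\varphi(p^s)\bigl((p-1)m'+\tfrac{19}2\bigr)+4\,\delta[p^r=27].
\end{equation}

Suppose that $r=2s$. Then $E_d(\sigma\tau')=\gamma(d)E_d(\tau')$, where $\gamma$ is a linear combination of characters of order at most $2$ and $p$-power conductor. Let $C$ be the sum of the absolute values of its coefficients. For odd $p$, we have $C=\max_d|c_p(d)|$. For $p=2$, we have $\gamma=\pm2^{s-6}(13+3\chi_{-4}-\chi_8+\chi_{-8})$ and $C=9\cdot2^{s-5}$. In both cases $u_p\leq C$. Applying \eqref{eq:pos} to each twist of $\tau'$, we find that if $\sigma\tau'$ is lacking, then
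\begin{equation}\label{eq:even}
(k-1)m(\sigma)m'\leq C\max(m'+12,\,3m'+7)+7\,\delta[r=2].
\end{equation}

The ratio $m(\sigma)/\varphi(p^s)$ in \eqref{eq:odd} is $p^{s-1}(p^2-1)/2$. The ratio $m(\sigma)/C$ in \eqref{eq:even} is $p-2$ for $(p^2)^+$, is $p$ for $(p^2)^-$, is $\varphi(p^s)$ for odd $p$ and $s\geq2$, and is $2^{s+1}/3$ for $p=2$. Now solve for $m'$, using $m'\in\frac12\mathbb Z_{>0}$, and $m'\geq1$ when $p=2$.
\end{proof}

\subsection*{Comparison with Shimura curves}

A pair not covered by Lemma~\ref{lem:twist} or Lemma~\ref{lem:deep} is a product of symbols $p^\pm$, $4^-$, $8^\pm$ and $9^+$. We call it \emph{basic}. Its level is $PM$, where $P\in\{1,4,8,9,36,72\}$ and $M$ is squarefree and prime to $P$.

If $P>1$, define $D$, $L$ and $n$ by Table~\ref{tab:kappa}. If $P=1$ and $\omega(M)$ is even, put $D=M$ and $L=n=1$. In all cases $\omega(D)$ is even. We assume $D>1$, which excludes only the levels $1,4,8,9$.

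For any of our functions $x$, put $x^*=x(D^-)+\delta[L=2]\,x(2^+D^-)$. By Jacquet--Langlands (see \cite[Section 3]{PPV}), the genus of $X_0^*(D;L)$ is
\begin{equation}\label{eq:genus}
g=\dim_2(D^-)+\delta[L=2]\dim_2(2^+D^-)=1+A^*-E^*-R_2^*.
\end{equation}
The factors $c_p(d)$ and $t_{j,p}$ of $p^-$ are nonpositive, and $\omega(D)$ is even. If $L=2$, the factors at $2$ in $x^*$ are $m_2=\frac32$, $c_2=(\frac12,3,2,\frac12)$, $t_{3,2}=t_{6,2}=0$ and $t_{4,2}=\frac12$. Thus $E_d^*,T_j^*\geq0$. Comparing local factors one prime at a time gives
\begin{equation}\label{eq:dom}
A(\tau)=nA^*,\qquad|E_d(\tau)|\leq nE_d^*,\qquad|T_j(\tau)|\leq nT_j^*,\qquad U(\tau)=0.
\end{equation}

We record the starred quantities as a list of \emph{entries}, which correspond to the elliptic points of $X_0^*(D;L)$. The list contains $[3]$ if $T_3^*=1$, contains $[4]$ if $T_4^*=\frac12$, and contains $[6]$ if $T_3^*=T_6^*=\frac12$. It also contains each $d$ with multiplicity $\lfloor4E_d^*\rfloor$. By genus theory $4E_d^*$ is an integer, except for a fractional part $\frac12$ at $d=1$ when $[4]$ occurs, and $\frac13$ at $d=3$ when $[6]$ occurs.

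Let $\psi$ be multiplicative, with $\psi(p)=-\varepsilon_p$ for $p\mid D$ and $\psi(2)=\varepsilon_2$ if $L=2$. For $P>1$, Table~\ref{tab:local} gives $E_d(\tau)=\lambda(d)\psi(d)E_d^*$ with $\lambda$ as in Table~\ref{tab:kappa}. Subtracting $n$ times \eqref{eq:genus} from \eqref{eq:dim} and collecting terms, we obtain
\begin{equation}\label{eq:CW}
2\dim_2\tau=2n(g-1)+\sum_{\text{entries }e}\kappa(e),\qquad\kappa(d)=\tfrac12\bigl(n-\lambda(d)\psi(d)\bigr).
\end{equation}
The values $\kappa([j])$, which include the fractional parts just mentioned, are in Table~\ref{tab:kappa}. Every $\kappa(e)$ is nonnegative. Formula \eqref{eq:CW} is modelled on the Chevalley--Weil formula for a cover of $X_0^*(D;L)$, but we need only the numerical identity.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
$\begin{array}{c|c||c|c|c||c|c|c|c}
P&\omega(M)&D&L&n&\lambda(d)&\kappa([3])&\kappa([4])&\kappa([6])\\ \hline\hline
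4&\text{even}&M&1&1&(-1,-\frac12,0,\cdot)&0&\cdot&\frac14(2-\psi(3))\\
4&\text{odd}&2M&1&2&(2,2,\cdot,0)&2&1&2\\
8&\text{even}&M&2&1&(1,-1,0,1)&\cdot&\frac12(1+\psi(2))&\cdot\\
8&\text{odd}&2M&1&3&(-1,3,\cdot,1)&2&\frac12(5+\psi(2))&\frac12(5-\psi(3))\\ \hline
9&\text{even}&M&1&2&2&2&1&\cdot\\
9&\text{odd}&3M&1&2&-2&\cdot&2&1\\
36&\text{even}&6M&1&4&(-4,-4,\cdot,0)&\cdot&4&4\\
36&\text{odd}&3M&1&2&(2,1,0,\cdot)&\cdot&\cdot&1\\
72&\text{even}&6M&1&6&(2,-6,\cdot,-2)&\cdot&4&5\\
72&\text{odd}&2M&1&6&(-2,6,\cdot,2)&4&5&\cdot
\end{array}$
\medskip
\caption{Comparison data. Vectors are indexed by the classes \eqref{eq:classes}, and a dot marks a case that cannot occur. If $9\mid P$, the value of $\lambda(d)$ shown is for $d\equiv1\pmod3$, and $\lambda(d)=0$ for other $d$.}\label{tab:kappa}
\end{table}

Let $\G$ be the set of discriminants $D>1$ for which $X_0^*(D;1)$ has genus zero (compare \cite{LMR}). We use three facts from the tables of \cite{PPV}.
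\begin{enumerate}
\item[(F1)] $\G$ consists of the $85$ integers in the first two parts of Table~\ref{tab:points}.
\item[(F2)] If $D>1$ is squarefree, $\omega(D)$ is even, and some pattern for $D$ is lacking in weight $2$, then $D\in\G$.
\item[(F3)] If $D>1$ is odd and both $X_0^*(D;1)$ and $X_0^*(D;2)$ have genus one, then $D$ is $91$, $123$, $141$, $155$ or $1155$.
\end{enumerate}

\begin{prop}\label{prop:two}
Let $\tau$ be basic with $P>1$ and $D>1$, and lacking in weight $2$. Then $D\in\G$, or $(P,M)=(9,91)$, or $P=8$ and $M$ is listed in \textup{(F3)}.
\end{prop}

\begin{proof}
By \eqref{eq:CW}, either $g=0$, or $g=1$ and every $\kappa(e)$ vanishes. Suppose that $D\notin\G$. Then $g=1$, and $X_0^*(D;1)$ has genus one too. The entry $d=D$ always occurs, and $\kappa(D)>0$ if $D\neq M$. Hence $D=M$ and $P\in\{4,8,9\}$. If $P=8$, apply (F3).

Otherwise let $\chi=\chi_{-4}$ for $P=4$, and $\chi=\chi_{-3}$ for $P=9$. The vanishing of $\kappa$ shows that $\chi(d)=1$ for every entry $d$, and that $[4]$ and $[6]$ do not occur. So twisting $D^-$ by $\chi$ changes no term of \eqref{eq:dim} except possibly $V$. If $\chi(p)=-1$ for some $p\mid D$, then $V$ drops from $1$ to $0$ and $\dim_2(D^-\chi)=0$, contrary to (F2). Thus $\chi(p)=1$ for all $p\mid D$. In particular $3\nmid D$.

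We now use Ogg's point counting argument. The curve $X_0(D;1)$ has good reduction at $3$, and its supersingular points give at least $\varphi(D)/6$ points over $\mathbb F_9$ \cite{Iha,Ogg83}. Its quotient of genus one has at most $16$ such points. So $\varphi(D)\leq96\cdot2^{\omega(D)}$, which forces $\omega(D)=2$. The possible $D$, with $g$ from \eqref{eq:genus} as a subscript, are
\begin{align*}
P=4&:\quad 65_0,\ 85_0,\ 145_2,\ 185_1,\ 205_3,\ 221_3,\ 265_2,\ 305_4,\ 365_3,\ 377_6,\ 445_7,\ 485_5;\\
P=9&:\quad 91_1,\ 133_2,\ 217_3,\ 247_3,\ 259_3,\ 301_4,\ 403_6,\ 427_7.
\end{align*}
For $D=185$, the entries $5$, $37$ and $185$ all occur, and $\psi$ cannot be $-1$ on all three. Only $D=91$ remains.
\end{proof}

\begin{prop}\label{prop:four}
Let $\tau$ be a basic pair of level $N$.
\begin{enumerate}
\item[(a)] If $D>1$ is defined for $\tau$ and $\dim_4\tau=0$, then
\[D\in\{6,10,14,15,21,22,26,33,34,35,38,39,46,210,330,390\}.\]
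\item[(b)] If $3\nmid N$, then $\dim_4\tau=\dim_2(9^-\tau)$.
\item[(c)] If $N=3N'$ is squarefree, $\omega(N)$ is odd and $\dim_4\tau=0$, then
\[N'\in\{1,10,14,22,26,34,35,38,46,55,58,82,91,94,106,118,166\}.\]
\end{enumerate}
\end{prop}

\begin{proof}
Since $T_6^*\leq T_3^*$, we have $|R_4(\tau)|\leq nR_2^*$. So \eqref{eq:dom} and \eqref{eq:genus} give
\[
\dim_4\tau\geq n(3A^*-E^*-R_2^*)=n(2A^*+g-1).
\]
If the left side is zero, then $m(D^-)\leq6$, which is (a). Part (b) holds term by term in \eqref{eq:dim}.

For (c), assume $N'>1$ and write $\tau=3^b\tau'$, where $b=\pm1$ is the sign at $3$. Formula \eqref{eq:dim} gives
\begin{equation}\label{eq:three}
\dim_4(3^b\tau')=\dim_2(3^{-b}\tau')+\dim_2(9^+\tau')+\tfrac{1+b}2\bigl(V(\tau')-T_3(\tau')\bigr).
\end{equation}
As $\omega(N')$ is even, $V(\tau')$ and $T_3(\tau')$ lie in $\{0,1\}$. So $\dim_4\tau=0$ implies $\dim_2(9^+\tau')\leq T_3(\tau')$. In formula \eqref{eq:CW} for $9^+\tau'$, where $D=N'$, the entry $[3]$ contributes $2T_3(\tau')$. Therefore
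\[
4(g-1)+\sum_{e\neq[3]}\kappa(e)\leq0.
\]
If $g=1$, the proof of Proposition~\ref{prop:two}, which did not use $\kappa([3])$, gives $N'=91$. If $g=0$, then at most four entries are equal to $[4]$ or congruent to $2$ modulo $3$. Table~\ref{tab:points} now gives the list.
\end{proof}

\subsection*{Computation}

\begin{proof}[Proof of Theorem~\ref{thm:newforms}]
For $k\geq6$, Lemma~\ref{lem:pos} leaves only $k\leq32$ and pairs of mass at most $3$. Their levels are
\begin{gather*}
1,\dots,10,\ 12,14,15,16,18,20,21,22,24,26,28,30,\\
36,40,42,48,60,66,70,72,78,84,90,120,126,210.
\end{gather*}
Evaluating \eqref{eq:dim} gives Table~\ref{tab:high}. For example, at level $6$ with signs $a,b$ and $k\geq4$,
\[
24\dim_k=k-1+(-1)^{k/2}(3-2b+6ab)-4p_k(1)+6a\,p_k(\sqrt2)+4b\,p_k(\sqrt3),
\]
which vanishes for the last time at $k=26$ and $a=b=-1$.

We carry out the following steps first for $k=2$ and then for $k=4$.

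\smallskip
\emph{Step 1: basic pairs.} The levels $4,8,9$ are evaluated directly. For $k=2$, evaluate \eqref{eq:CW} on the candidates of Proposition~\ref{prop:two}, using Tables~\ref{tab:kappa} and~\ref{tab:points}. Most are discarded without looking at signs, since $\kappa(d)\geq\frac12(n-|\lambda(d)|)$.

When $L=2$, the entries $d\equiv7\pmod8$ are the same as for $L=1$, and each has $\kappa=\frac12$. This excludes $D=91$ and $D=1155$, which have $g=1$ and the entries $7$ and $15$, respectively. It also excludes the twelve odd $D\in\G$ with more than four such entries. The other cases with $L=2$ form the last part of Table~\ref{tab:points}.

For example, at level $1320=8\cdot165$ we have $D=330$, and \eqref{eq:CW} reads
\[
4\dim_2\tau=5-\psi(3)-\psi(22)+\psi(33)+\psi(165)-\psi(330).
\]
This vanishes only for $\tau=8^+3^-5^-11^+$.

For $k=4$, evaluate \eqref{eq:dim} on the lists in Proposition~\ref{prop:four}(a) and (c). The remaining basic pairs are squarefree of level prime to $3$, and are read from Table~\ref{tab:two} by part (b).

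\smallskip
\emph{Step 2: pairs with a deep symbol.} Evaluate \eqref{eq:dim} on the pairs allowed by Lemma~\ref{lem:deep}. The cofactors $\tau'$ are products of the following symbols:
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c|c|c}
\text{symbol}&2&3,4&8&5,9^+&7,9^-,16&11&13&17,27&19,25^+&25^-&23\\ \hline
\text{mass}&1/2&1&3/2&2&3&5&6&8&9&10&11
\end{array}
\]
For example, if $\tau'$ has level $66$ and signs $a,b,c$, then $2\dim_2(25^-\tau')=4-ac-bc+2abc$. This vanishes only for $a=b=c=-1$.

\smallskip
\emph{Step 3: all other pairs.} Each contains $9^-$, $16^\pm$ or $25^+$. By Lemma~\ref{lem:twist}, it can be lacking only if certain pairs of smaller level are lacking, two of which differ in a single sign. We therefore proceed by induction on the level, starting from Steps 1 and 2 and the squarefree list. For $9^-$ and $16^\pm$ the condition is also sufficient. For $25^+$ we evaluate \eqref{eq:dim} on the pairs that pass it. For example, $3^+5^-11^+$ and its products with $2^+$, $2^-$ and $4^-$ are lacking in weight $2$. Hence so is $16^-3^-5^-11^-$, of level $2640$.

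\smallskip
Beyond Table~\ref{tab:points}, these evaluations need only the class numbers with $d<500$. The results are Tables~\ref{tab:two} and~\ref{tab:four}. The final assertion of the theorem follows by adding \cite[Theorem 1.1]{PPV} and the classical cases.
\end{proof}

The calculation has some internal checks. Each list in Table~\ref{tab:points} satisfies \eqref{eq:genus}. Also, \eqref{eq:dim} implies $\dim_2(25^-\tau)=\dim_4\tau+\dim_8\tau$. This identity was not used above, and Tables~\ref{tab:two}--\ref{tab:high} agree with it.

\begin{cor}
Exactly $54$ nonsquarefree levels carry no weight $2$ newform with root number $-1$:
\begin{align*}
&4,8,9,12,16,18,20,24,25,27,28,32,36,40,44,45,48,49,50,52,\\
&54,56,60,63,64,68,72,75,76,80,81,84,90,96,98,100,104,108,\\
&116,120,126,132,140,144,150,164,168,180,204,260,264,270,276,420.
\end{align*}
\end{cor}

\begin{proof}
In weight $2$ the root number is $-\prod_p\varepsilon_p$. These are the levels at which every admissible pattern with $\prod_p\varepsilon_p=1$ appears in Table~\ref{tab:two}.
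\end{proof}

\section{Gained primes of good reduction}\label{sec:gained}

In this section the weight is $2$, and pairs containing $4^+$ count as lacking. By ``the tables'' we mean Table~\ref{tab:two} together with the squarefree list. Let $J_0^*(D;N)$ be the Jacobian of $X_0^*(D;N)$.

\subsection*{Automorphic criterion}

Let $\Sigma(N)$ be the set of pairs of level $M\mid N$ that have sign $+1$ at each prime $q\mid M$ with $q\nmid N/M$.

\begin{lem}\label{lem:crit}
The Jacobian $J_0^*(D;N)$ has good reduction at $p\mid N$ if and only if $D^-\tau$ is lacking for every $\tau\in\Sigma(N)$ of level divisible by $p$. If it is nonzero, it has bad reduction at every $p\mid D$.
\end{lem}

\begin{proof}
We adapt the argument of \cite[Section 3]{PPV}. By Jacquet--Langlands, the differentials on $X_0^*(D;N)$ correspond to the $D$-new forms of level $DN$ with sign $-1$ at the primes dividing $D$ and $+1$ at those dividing $N$. Let $f$ be a newform of level $DM$, and let $q^j\parallel N/M$. The involution at $q$ exchanges $f(q^iz)$ and $f(q^{j-i}z)$ up to scalars. So it has a fixed vector in their span unless $j=0$ and $f$ has sign $-1$ at $q$. Thus the $\Q$-isogeny factors of $J_0^*(D;N)$ are the varieties $A_f$ with $f$ belonging to $D^-\tau$ for some $\tau\in\Sigma(N)$. Finally, $A_f$ has good reduction at $p$ exactly when $p$ does not divide the level of $f$.
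\end{proof}

Call $\tau$ a \emph{$q$-twin} if $q^+\tau$ and $q^-\tau$ are both lacking. The tables of \cite{PPV} show the following.
\begin{enumerate}
\item[(F4)] For a prime $\ell$, the pair $\ell^+$ is a $q$-twin exactly in these cases: $q=2$ and $\ell\in\{3,5,7,11,23\}$; $q=3$ and $\ell\in\{2,5,11\}$; $q=7$ and $\ell=3$; $q\in\{5,11,17\}$ and $\ell=2$.
\item[(F5)] The $q$-twins $\ell_1^+\ell_2^+$ have level $15$ or $39$ for $q=2$; level $14$, $26$, $35$ or $38$ for $q=3$; and level $6$, $14$, $21$ or $26$ for $q=5$.
\item[(F6)] The squarefree lacking pairs whose number of minus signs is odd and at least three are $30^-$, $42^-$, $70^-$, $78^-$, $2^+165^-$, $5^+66^-$ and $3^+154^-$.
\end{enumerate}

\begin{prop}\label{prop:square}
If $p^2\mid N$ and $J_0^*(D;N)$ has good reduction at $p$, then $J_0^*(D;N)=0$.
\end{prop}

\begin{proof}
Write $N=p^rN'$ with $p\nmid N'$. Every factor of $J_0^*(D;N)$ has level prime to $p$, so it occurs in $J_0^*(D;N')$. It suffices to show that the latter is zero. By Lemma~\ref{lem:crit}, $D^-\tau$ is a $p$-twin for all $\tau\in\Sigma(N')$.

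If $D>1$, then (F6) gives $pD\in\{30,42,70,78\}$ and $N'=1$. In each case $D\in\G$.

If $D=1$, taking $\tau=1$ gives $p\in\{2,3,5,7,13\}$. Then (F4) and (F5) restrict the primes dividing $N'$, and the tables bound their exponents. We find that $N'$ divides $7$, $9$, $11$, $15$ or $23$ if $p=2$; divides $5$, $8$ or $11$ if $p=3$; and divides $4$, $3$, $1$ for $p=5,7,13$, respectively. For all these $N'$, the curve $X_0^*(1;N')$ has genus zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gained}]
Certainly (i) implies (ii). Assume (ii). By Lemma~\ref{lem:crit} and Proposition~\ref{prop:square}, we have $p\parallel N$. Choose a prime $q$ with $q^2\mid N$. Then $p^+D^-$ is a $q$-twin and $(q^2)^+p^+D^-$ is lacking. The same holds after multiplying by $\ell^+$, for any third prime $\ell\mid N$.

Suppose that $D=1$. By (F4) and Table~\ref{tab:two}, either $q=2$ and $p\in\{3,5,7,11,23\}$, or $(p,q)$ is $(2,3)$, $(5,3)$ or $(2,5)$. By (F5) and Table~\ref{tab:two}, a third prime is possible only for
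\[
(p,q,\ell)=(3,2,5),\ (3,2,13),\ (5,2,3),\ (2,3,7),\ (2,5,3).
\]
There is no fourth prime, since $2^+3^+5^+13^+$ is not lacking. Bounding the exponents with the tables, we find that the criterion of Lemma~\ref{lem:crit} holds exactly when $N$ divides one of the following:
\[
\begin{array}{c|c|c|c|c|c|c}
p&2&3&5&7&11&23\\ \hline
&54,\,126,\,150&120,\,156&45,\,60&56&44&92
\end{array}
\]
Among these nonsquarefree $N$, the genus is zero unless $N=120$, $126$, $150$ or $156$. For those four levels the only contributing pair is $4^-5^+$, $3^-7^+$, $3^+5^-$ or $2^-13^+$, respectively. It has dimension one and occurs once.

Suppose that $D>1$. By (F6), no third prime divides $N$, and $(p,qD)$ is $(2,165)$, $(5,66)$ or $(3,154)$. Requiring $q^+p^+D^-$ and $(q^2)^+p^+D^-$ to be lacking leaves only $(D,q,p)=(33,2,5)$. Since $4^-5^+33^-$ is not lacking, $N=20$. The pairs $5^+33^-$ and $2^\pm5^+33^-$ are lacking, so the criterion does hold. The only contributing pair is $66^-$, which has dimension one and occurs once.

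This proves that (ii) and (iii) are equivalent, and gives the genera and conductors. For $D=1$, each of the four curves has a rational cusp and so is its own Jacobian. For $(33,20,5)$, we use the proof of \cite[Proposition 3.3]{PPV}, which needs only $p\parallel N$. The involution $w_5$ exchanges the two components of the special fibre of $X_0(33;20)$, so the quotient has a semistable model with irreducible special fibre. A node would give the Jacobian positive toric rank. Hence the fibre is smooth, and (i) holds.
\end{proof}

\section{Tables}

In Table~\ref{tab:points}, each bold value of $D$ is followed by its entries, and an exponent denotes a multiplicity. The genus is zero, except that it is one where marked by $\dagger$. In Tables~\ref{tab:two}--\ref{tab:high}, signs are listed in increasing order of the primes dividing $N$.

\begin{table}[ht]
\footnotesize
\begin{minipage}{\textwidth}\raggedright
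\emph{$L=1$, two primes.}
\e{6}{[4],[6],6}\e{10}{[3],2,5,10}\e{14}{[4],2,14^2}\e{22}{[3],[4],11,22}\e{26}{2,13,26^3}\e{34}{[3],17^2,34^2}\e{38}{[4],19,38^3}\e{46}{[3],[4],2,46^2}\e{58}{[3],2,29^3,58}\e{62}{[4],2,62^4}\e{74}{2,37,74^5}\e{82}{[3],41^4,82^2}\e{86}{[4],43,86^5}\e{94}{[3],[4],2,94^4}\e{106}{[3],2,53^3,106^3}\e{118}{[3],[4],59^3,118^3}\e{122}{2,61^3,122^5}\e{134}{[4],67,134^7}\e{146}{73^2,146^8}\e{166}{[3],[4],83^3,166^5}\e{178}{[3],89^6,178^4}\e{194}{97^2,194^{10}}\e{202}{[3],2,101^7,202^3}\e{206}{[4],2,206^{10}}\e{314}{2,157^3,314^{13}}
\e{15}{[6],3,15^2}\e{21}{1,7^2,21^2}\e{33}{[6],1,3,33^2}\e{35}{7^2,35^4}\e{39}{13^2,39^4}\e{51}{[6],3,51^4}\e{55}{[3],5^2,55^4}\e{57}{1,19^4,57^2}\e{65}{5^2,13^2,65^4}\e{69}{[6],1,3,69^4}\e{77}{1,11^4,77^4}\e{85}{[3],5^2,17^4,85^2}\e{87}{[6],3,87^6}\e{93}{1,31^6,93^2}\e{95}{5^2,95^8}\e{111}{37^2,111^8}\e{115}{[3],23^6,115^4}\e{119}{7^2,119^{10}}\e{129}{1,43^4,129^6}\e{143}{11^4,143^{10}}\e{159}{[6],3,159^{10}}\e{161}{1,23^6,161^8}\e{183}{61^6,183^8}\e{215}{43^4,215^{14}}\e{237}{1,79^{10},237^6}

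\medskip
\emph{$L=1$, four primes.}
\e{210}{30,42,70,105,210}
\e{330}{[6],22,33,165,330}
\e{390}{13,78,130,195,390^2}
\e{462}{[4],22,42,154^2,462}
\e{510}{[6],10,85,102,510^2}
\e{546}{21,78,91,273,546^3}
\e{570}{30,57,190,285^2,570^2}
\e{690}{[6],115,138^2,345,690^2}
\e{714}{51,102,238^2,357,714^3}
\e{770}{22,70,77^2,385,770^4}
\e{798}{[4],42,57,114^2,133,798^2}
\e{858}{33,78,286^3,429^2,858^2}
\e{870}{[6],10,58,145^2,435,870^2}
\e{910}{2,65^2,70,130,182^3,910^2}
\e{930}{10,93,310^2,465^2,930^3}
\e{966}{[4],46^2,322^2,483,966^3}
\e{1110}{37,222^3,370^3,555,1110^2}
\e{1122}{[6],22,34^2,102,187,561^2,1122^2}
\e{1190}{85,170^3,238^2,595,1190^5}
\e{1218}{21,58,406^4,609^2,1218^3}
\e{1230}{[6],30,82^2,123,205^2,1230^3}
\e{1254}{[4],66^2,114^2,418^2,627,1254^3}
\e{1290}{10,43,258^2,430^3,645^2,1290^2}
\e{1302}{[4],93,186^3,217^2,651^2,1302^2}
\e{1326}{6,34^2,78,102,442^2,1326^5}
\e{1410}{[6],235,282^2,705^3,1410^4}
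\e{1590}{[6],30,265^2,318^3,795,1590^4}
\e{1722}{123,246^3,574^4,861^3,1722^3}
\e{1770}{[6],118^3,177,885^3,1770^5}
\e{1794}{6,13,46^2,78,138^2,598^2,897^2,1794^4}
\e{1914}{[6],58,66^2,174^3,957^2,1914^6}
\e{1938}{6,57,102,114^2,646^4,969^3,1938^4}
\e{1974}{[4],21,42,141^2,282^2,658^2,987^2,1974^4}
\e{2010}{10,67,402^4,670^3,1005^2,2010^4}
\e{2130}{[6],10,30,142^2,213^2,355^2,1065^2,2130^4}

\medskip
\emph{$L=2$.}
\e{15}{3,10,15^2,30}\e{21}{[4],7^2,21,42}\e{33}{[4],3,22,33,66^2}\e{35}{2,7^2,35^3,70}\e{39}{6,13,39^4,78}\e{51}{3,6,34^2,51^3,102}\e{55}{5,22,55^4,110^3}\e{57}{[4],6,19^3,57,114^2}\e{65^\dagger}{2,5,13,65^2,130}\e{69}{[4],3,6,46^2,69^2,138^2}\e{77}{[4],11^3,14^2,22,77^2,154^2}\e{85^\dagger}{5,10,17^2,85,170^3}\e{123^\dagger}{3,6,82^2,123^3,246^3}\e{129^\dagger}{[4],6,43^3,129^3,258^2}\e{141^\dagger}{[4],3,6,94^4,141^2,282^2}\e{155^\dagger}{2,5,10,62^4,155^6,310^2}
\end{minipage}
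\medskip
\caption{Entries of the curves $X_0^*(D;L)$.}\label{tab:points}
\end{table}

\begin{table}[ht]
\small
\begin{tabular}{>{$}c<{$}|p{13cm}}
\text{Pattern}&Values of $N$\\ \hline\hline
+&8, 9, 16, 25, 27, 32, 49, 64, 81\\ \hline
-&4, 8, 9, 16, 25\\ \hline\hline
++&18, 24, 40, 45, 48, 50, 54, 56, 63, 72, 75, 80, 96, 98, 104, 117, 136, 144, 171, 176, 200, 279\\ \hline
+-&18, 24, 45, 88\\ \hline
-+&12, 18, 28, 40, 48, 72\\ \hline
--&12, 18, 20, 24, 28, 36, 40, 44, 45, 48, 50, 52, 54, 56, 63, 68, 72, 75, 76, 80, 88, 96, 98, 99, 100, 104, 108, 112, 116, 135, 144, 147, 152, 160, 162, 164, 192, 216, 224, 250\\ \hline\hline
+++&90, 120, 126, 150, 168, 198, 264, 270, 294, 306, 336, 360, 414, 456, 495, 560, 846\\ \hline
++-&120, 126, 234, 280, 315, 342, 408, 450\\ \hline
+-+&90, 150, 240, 280\\ \hline
+--&90, 120, 126, 150, 168, 234, 240, 264, 270, 312, 315, 336, 350, 360, 440, 480, 495, 504, 520, 528, 552, 560, 680, 750, 816, 819, 912\\ \hline
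-++&60, 120, 126, 156, 168, 180, 220, 252, 264, 340, 396, 456, 552, 616\\ \hline
-+-&60, 84, 90, 120, 126, 132, 140, 150, 168, 180, 198, 204, 220, 234, 240, 252, 260, 264, 270, 276, 280, 294, 306, 312, 342, 350, 360, 378, 396, 408, 414, 450, 468, 525, 594, 600, 650, 684, 810, 846, 1008\\ \hline
--+&60, 84, 90, 120, 126, 132, 140, 150, 156, 168, 180, 198, 204, 228, 234, 240, 260, 264, 270, 276, 280, 294, 300, 306, 308, 315, 336, 340, 342, 378, 408, 440, 450, 456, 480, 490, 516, 588, 594, 600, 624, 726, 750\\ \hline
---&60, 168\\ \hline\hline
++++&630, 1170\\ \hline
+++-&990\\ \hline
++-+&1530\\ \hline
++--&630, 840, 990, 1386, 2184\\ \hline
+-+-&840, 1470\\ \hline
+--+&840, 990, 1320, 1470\\ \hline
-+++&840, 990\\ \hline
-++-&420, 630, 780, 1050, 1530, 1680\\ \hline
-+-+&420, 630, 660, 990, 1050, 1140, 1170, 1386, 1560\\ \hline
--++&420, 630, 1050, 1470, 1560, 1650\\ \hline
----&420, 630, 660, 780, 840, 990, 1050, 1092, 1140, 1170, 1386, 1470, 1530, 1560, 1650, 1680, 1890, 2640
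\end{tabular}
\medskip
\caption{Admissible lacking pairs of weight $2$ and nonsquarefree level.}\label{tab:two}
\end{table}

\begin{table}[ht]
\small
\begin{tabular}{>{$}c<{$}|p{11.5cm}}
\text{Pattern}&Values of $N$\\ \hline\hline
+&2, 3\\ \hline
-&2, 3, 4, 5, 7, 8, 9, 11, 16\\ \hline\hline
++&10, 18, 24\\ \hline
+-&6, 10, 14, 15, 18, 24, 26, 40, 48, 56, 63\\ \hline
-+&6, 10, 12, 14, 15, 18, 20, 21, 22, 24, 26, 34, 35, 36, 38, 39, 50, 54\\ \hline
--&6\\ \hline\hline
+++&30, 42, 66, 102, 138\\ \hline
++-&30, 42, 66, 78, 90, 105, 114\\ \hline
+-+&30, 42, 66, 110, 120\\ \hline
+--&42\\ \hline
-++&30, 42, 66, 70, 84, 90\\ \hline
-+-&30\\ \hline
--+&60\\ \hline
---&30, 42, 60, 66, 70, 78, 84, 90, 102, 105, 110, 114, 120, 126, 130, 132, 138, 150, 154, 165, 170\\ \hline\hline
++++&210\\ \hline
+---&210\\ \hline
-+--&210\\ \hline
--+-&210\\ \hline
---+&210, 330, 390
\end{tabular}
\medskip
\caption{Admissible lacking pairs of weight $4$ and level $N>1$.}\label{tab:four}
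\end{table}

\begin{table}[ht]
\small
\begin{tabular}{c|p{14cm}}
$k$&Patterns and values of $N$\\ \hline\hline
6&$[+]$ 2, 3, 5, 8, 9;\quad $[-]$ 2;\quad $[++]$ 6, 14;\quad $[+-]$ 6;\quad $[-+]$ 12;\newline
$[--]$ 6, 10, 12, 14, 15, 18, 20, 21, 24, 26;\quad $[+++]$ 30, 90;\newline
$[++-]$, $[+--]$, $[-++]$ 30;\quad $[-+-]$ 30, 42, 66, 90;\newline
$[--+]$ 30, 42, 66;\quad $[----]$ 210\\ \hline
8&$[-]$ 2, 3, 4;\quad $[++]$ 6, 10, 18;\quad $[+-]$ 6, 10, 14, 15;\quad $[-+]$ 6, 10, 18, 24;\newline
$[+-+]$ 30;\quad $[-++]$ 42;\quad $[---]$ 30, 42, 66\\ \hline
10&$[+]$ 2;\quad $[++]$, $[-+]$ 6;\quad $[--]$ 6, 10, 12, 14;\quad $[+--]$, $[--+]$ 30\\ \hline
12&$[+]$ 2;\quad $[-]$ 2, 3;\quad $[-+]$ 6;\quad $[+-+]$, $[---]$ 30\\ \hline
14&$[++]$, $[+-]$ 6;\quad $[--]$ 6, 10\\ \hline
16&$[-]$ 2;\quad $[+-]$ 6\\ \hline
18&$[+]$ 2;\quad $[--]$ 6\\ \hline
20&$[-+]$ 6\\ \hline
22&$[++]$ 6\\ \hline
24&$[-]$ 2\\ \hline
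26&$[--]$ 6
\end{tabular}
\medskip
\caption{Admissible lacking pairs of weight $k\geq6$ and level $N>1$.}\label{tab:high}
\end{table}

\clearpage
\end{document}
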